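\documentclass[12pt,journal,onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{Explicit Bounds on the Chv\'atal--Sankoff Constants for Every Alphabet Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the Chv\'atal--Sankoff constant $\gamma_k$, the limiting relative length of a longest common subsequence of two uniformly random words over $k$ letters. We attach independent random marks to the letters of one word and show that the number of ties in the resulting maximization problem is geometric, whatever the two words are. This yields
\[
\gamma_k\le \min_{0<u<1}\Big\{u+\frac1k\sum_{r=1}^k(1-u)^r\Big\}
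\]
for every $k$. The bound improves the upper bounds tabulated by Dan\v{c}\'ik in 1994 for all $8\le k\le15$, and for larger $k$ it has the correct leading constant. The same marks and the Cauchy--Schwarz inequality give a closed-form lower bound. For $k\ge25$, the two bounds differ by less than $k^{-1}+6k^{-5/4}$. We do not determine $\gamma_k$, and we do not improve the known bounds for $k\le7$.
\end{abstract}

\section{Introduction}

The length of a longest common subsequence (LCS) is a basic measure of similarity between two words. It is used in sequence comparison and in coding for deletions. Chv\'atal and Sankoff \cite{CS75} showed that the expected LCS of two independent uniform words of length $n$ over $k$ letters is $(\gamma_k+o(1))n$. The value of $\gamma_k$ is not known for any $k\ge2$. The difficulty is that the matches between the two words are dependent: three matches at the corners of a rectangle force the fourth.

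Numerical upper bounds have come from counting arguments \cite{CS75,Deken79,Dancik94,DP95,BGNS99}, and numerical lower bounds from automata and dynamic programming \cite{Dancik94,Lueker09,Heineman24}. Lueker \cite{Lueker09} proved $\gamma_2\le0.826280$. For $3\le k\le15$, the best published upper bounds that we know of are those of Dan\v{c}\'ik \cite{Dancik94}. For large $k$, first-moment counting gives about $e/\sqrt k$. Kiwi, Loebl and Matou\v{s}ek \cite{KLM05} proved that $\gamma_k\sqrt k\to2$, but their theorem gives no numerical bound at a given $k$.

If the matches are replaced by independent Bernoulli variables of mean $1/k$, the model is exactly solvable, and its constant is $2/(1+\sqrt k)$ \cite{Sepp97,Boutet99,BEGG16}. For $k=2$, this is the value that Arratia and Steele suggested for $\gamma_2$ \cite{Steele86}. Lueker's bound rules it out; see \cite{Tiskin22}. Simulations \cite{Boutet99} place $\gamma_k$ slightly below $2/(1+\sqrt k)$. The solvable model can be analyzed with a stationary random boundary, an idea that goes back to work on Hammersley's process \cite{AD95,Groeneboom02}. For a periodic word compared with a random word, Bukh and Cox \cite{BC22} found exact constants through a particle system.

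In this paper, we use the Bernoulli boundary of the solvable model as a test function for the dependent model. We add the letters of one word one at a time, as in a Lindeberg replacement argument. The effect of a new letter is controlled by a set of ties, and a one-bit bijection shows that the size of this set is geometric. Counting every tie, up to the size of the alphabet, gives the upper bound (Theorem~\ref{thm:upper}). Bounding the number of ties that carry a repeated letter gives the lower bound (Theorem~\ref{thm:lower}). For example, the upper bound on $\gamma_{10}$ falls from $0.535$ to $0.527$, that on $\gamma_{15}$ falls from $0.465$ to $0.448$, and $0.1735\le\gamma_{100}\le0.19$. All numerical values can be checked by hand.

These results fall short of the inequality $\gamma_k\le2/(1+\sqrt k)$ that the simulations suggest. Our upper bound exceeds that value by less than $1/k$.

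\section{Word Model}

Let $L(x,y)$ be the length of a longest common subsequence of the words $x$ and $y$. Write $x^m$ for the first $m$ letters of $x$. Let $X$ and $Y$ be independent sequences of independent uniform letters from an alphabet of size $k\ge2$, and put $\ell(m,n)\triangleq\E L(X^m,Y^n)$. Concatenating common subsequences gives
\begin{equation}\label{eq:super}
\ell(m,n)+\ell(m',n')\le\ell(m+m',n+n').
\end{equation}
By Fekete's lemma,
\begin{equation}\label{eq:gamma}
\gamma_k\triangleq\lim_{n\to\infty}\frac{\ell(n,n)}{n}=\sup_{n\ge1}\frac{\ell(n,n)}{n}.
\end{equation}

Consider a finite word $x$ and an infinite word $y$. A finite $y$ is made infinite by appending a blank symbol that matches nothing. The \emph{profile} is
\[
F(j)\triangleq L(x,y^j),\qquad j\ge0.
\]
It is bounded, $F(0)=0$, and its increments lie in $\{0,1\}$.

Each position $j\ge1$ of $y$ carries a mark $\xi_j\in\{0,1\}$. Given the words, the marks are independent, with $\Pp(\xi_j=1)=u_j<1$ and $\sum_j u_j=\infty$. Their odds are $t_j\triangleq u_j/(1-u_j)$. We call the marks \emph{homogeneous} if $u_j=u\in(0,1)$ for all $j$, and we then write $t=u/(1-u)$. The \emph{score} and its maximum are
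\[
S(j)\triangleq F(j)-\sum_{i=1}^j\xi_i,\qquad M\triangleq\max_{j\ge0}S(j).
\]
The increments of $S$ lie in $\{-1,0,1\}$, and $S(j)\to-\infty$ almost surely. Hence the set of maximizers $A\triangleq\{j\ge0:S(j)=M\}$ is finite. Let $\tau\triangleq\max A$.

A position $j\ge1$ is a \emph{tie} if $j-1\in A$ and $\xi_j=0$. Let $J$ be the set of ties. For $j\in J$ we have $S(j)\ge S(j-1)=M$, so $j\in A$, and in particular $j\le\tau$. Define
\[
T(j)\triangleq|\{i\in J:i\le j\}|,\qquad
D(j)\triangleq|\{y_i:i\in J,\ i\le j\}|.
\]
Thus $T\triangleq T(\tau)$ is the number of ties, and $D\triangleq D(\tau)$ is the number of distinct symbols at the ties.

\section{Distribution of the Ties}

\subsection{Derivation of the tie distribution}

We first show that the ties determine the effect of one more letter.

\begin{lem}\label{lem:gain}
If a letter $c$ is appended to $x$, then $M$ increases by one if $y_j=c$ for some $j\in J$. Otherwise $M$ is unchanged.
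\end{lem}
\begin{IEEEproof}
A common subsequence either omits the new letter or matches it with some $y_i=c$. The new profile is therefore
\[
F'(j)=\max\Big\{F(j),\ \max_{i\le j:\,y_i=c}\big(F(i-1)+1\big)\Big\}.
\]
Since the marks are nonnegative, the term with index $i$ gives its largest score at $j=i$. So the new maximum is
\[
M'=\max\Big\{M,\ \max_{i:\,y_i=c}\big(S(i-1)+1-\xi_i\big)\Big\}.
\]
The integer $S(i-1)+1-\xi_i$ is at most $M+1$, with equality exactly when $i\in J$.
\end{IEEEproof}

The next theorem holds for every pair of words. Only the marks are random.

\begin{thm}\label{thm:ties}
For fixed $x$ and $y$,
\begin{equation}\label{eq:sum}
\sum_{j\ge1}t_j\,\Pp(j\in J)=1.
\end{equation}
If the marks are homogeneous, then
\begin{equation}\label{eq:geom}
\Pp(T\ge r)=(1-u)^r,\qquad r\ge0,
\end{equation}
and
\begin{equation}\label{eq:Dsum}
\E\sum_{j\in J}D(j)=\frac{\E D}{u}.
\end{equation}
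\end{thm}
\begin{IEEEproof}
Fix $j\ge1$. On the event $\{j\in J\}$, change $\xi_j$ from $0$ to $1$. The scores before $j$ are unchanged, and the scores from $j$ on fall by one. Thus $M$ is unchanged, and $\tau$ becomes $j-1$.

Conversely, suppose that $\tau=j-1$. Then $S(j)=M-1$, which forces $\xi_j=1$, and $S(i)\le M-1$ for all $i\ge j$. Changing $\xi_j$ to $0$ leaves $M$ unchanged and makes $j$ a tie.

The two changes are inverse to each other, and both preserve the ties before $j$. The first one multiplies probabilities by $t_j$. Hence, for every nonnegative function $f$,
\begin{equation}\label{eq:flip}
t_j\,\E\big[\1\{j\in J\}\,f(T(j-1),D(j-1))\big]
=\E\big[\1\{\tau=j-1\}\,f(T,D)\big].
\end{equation}
Summing over $j$ with $f=1$ gives \eqref{eq:sum}.

Now let the marks be homogeneous. Summing \eqref{eq:flip} with $f(a,b)=\1\{a=r\}$ gives
\[
t\,\Pp(T\ge r+1)=\Pp(T=r)=\Pp(T\ge r)-\Pp(T\ge r+1).
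\]
Since $1/(1+t)=1-u$, this proves \eqref{eq:geom}.

Summing \eqref{eq:flip} with $f(a,b)=b$ gives $\E\sum_{j\in J}D(j-1)=\E D/t$. Also, $\sum_{j\in J}(D(j)-D(j-1))=D$. Since $1+1/t=1/u$, we obtain \eqref{eq:Dsum}.
\end{IEEEproof}

The law \eqref{eq:geom} agrees with the stationarity of Bernoulli boundaries in the solvable model \cite{Sepp97,BEGG16}. If each position were matched independently with probability $1/k$, the expected increase of $M$ would be
\begin{equation}\label{eq:BM}
1-\E\Big(1-\frac1k\Big)^{T}=\frac{1}{1+kt}.
\end{equation}
In the word model, the expected increase is instead the expected fraction of the alphabet that appears at the ties.

We also need the number of steps at the maximal level whose mark is one:
\[
V\triangleq|K|,\qquad K\triangleq\{j\ge1:j-1\in A,\ j\in A,\ \xi_j=1\}.
\]

\begin{lem}\label{lem:V}
For fixed $x$ and $y$ and homogeneous marks, $\Pp(V\ge r)\le u^r$ for all $r\ge0$.
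\end{lem}
\begin{IEEEproof}
Suppose that $j$ is the $(r+1)$st largest element of $K$, and change $\xi_j$ from $1$ to $0$. The scores from $j$ on rise by one. The new set of maximizers is $A\cap[j,\infty)$. Its smallest element is $j$, and the new value of $V$ is $r$.

The change is injective and divides probabilities by $t$. The images for different $j$ are disjoint, since they have different smallest maximizers. Summing over $j$ gives
\[
\Pp(V\ge r+1)\le t\,\Pp(V=r),
\]
which is equivalent to $\Pp(V\ge r+1)\le u\,\Pp(V\ge r)$.
\end{IEEEproof}

\subsection{Loss due to repeated letters}

Two ties with the same letter count only once in Lemma~\ref{lem:gain}. When $y$ is random, this loss can be bounded. The letters at the ties are not independent, because $J$ depends on them. We deal with this by deleting one position, which is a discrete form of the Mecke argument for Poisson processes \cite{LP17}.

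\begin{thm}\label{thm:distinct}
Let $x$ be a fixed word, let $y=Y$ be uniformly random, and let the marks be homogeneous and independent of $Y$. Then
\begin{equation}\label{eq:distinct}
\frac{\E D}{k}\ge v_k(t)\triangleq\frac{1-w(t)/k}{1+kt},
\end{equation}
where
\[
w(t)\triangleq\sqrt{\frac{(1+2t)(6+6t+t^2)}{t(1+t)}}.
\]
\end{thm}
\begin{IEEEproof}
Theorem~\ref{thm:ties} and Lemma~\ref{lem:V} hold conditionally on $Y$, and hence also after averaging over $Y$. Call $j\in J$ a \emph{repeat} if $Y_j=Y_i$ for some $i\in J$ with $i<j$. There are $T-D$ repeats.

\emph{Deleting a repeat.} Fix $j$ and delete the pair $(Y_j,\xi_j)$. Denote the quantities of the shortened sequence by the superscript $-$. Clearly $S^-(i)=S(i)$ for $i<j$.

Suppose that $j$ is a repeat. Then $\xi_j=0$. Since $F^-(i)\le F(i+1)$, we have $S^-(i)\le S(i+1)\le M$ for $i\ge j$. It follows that $M^-=M$, that $j-1\in A^-$, and that the ties before $j$ are unchanged. In particular, $Y_j$ is one of the $D^-(j-1)$ letters at these ties.

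The shortened sequence has the law of the original one and is independent of $(Y_j,\xi_j)$. Therefore
\[
\Pp(j\text{ is a repeat})\le\frac{1-u}{k}\,\E\big[\1\{j-1\in A\}\,D(j-1)\big].
\]
Summing over $j$ gives
\begin{equation}\label{eq:mecke}
\E T-\E D\le\frac{1-u}{k}\,\E\sum_{j\in A}D(j).
\end{equation}

\emph{Splitting the maximizers.} The smallest element of $A$ contributes zero to the sum in \eqref{eq:mecke}. Every other element belongs to exactly one of $J$, $K$ and
\[
R\triangleq\{j\in A:j>\min A,\ j-1\notin A\}.
\]
By \eqref{eq:Dsum} and $D(j)\le T(j)$,
\begin{equation}\label{eq:split}
\E\sum_{j\in A}D(j)\le\frac{\E D}{u}+W,\qquad
W\triangleq\E[VT]+\E\sum_{j\in R}T(j).
\end{equation}

\emph{Bounding the sum over $R$.} Let $j\in R$, and let $i-1$ be the preceding element of $A$. Then $i<j$ and $S(i)=S(j-1)=M-1$. Hence $\xi_i=1$ and $\xi_j=0$. There is no tie in $[i,j]$, so $T(j)=T(i-1)$.

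Exchange $\xi_i$ and $\xi_j$. This raises the scores on $[i,j-1]$ by one and changes no other score. Those scores were at most $M-1$, so $M$ and $T(i-1)$ are unchanged. After the exchange, $i\in J$ and $j\in K$. For fixed $i$ and $j$, the exchange is injective and preserves probability. Summing over $i<j$ gives
\[
\E\sum_{j\in R}T(j)\le\E\Big[V\sum_{i\in J}T(i-1)\Big]=\E\Big[V\binom T2\Big].
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
W\le\E\Big[V\binom{T+1}{2}\Big]\le\bigg(\E V^2\cdot\E\binom{T+1}{2}^{2}\bigg)^{1/2}.
\end{equation}

\emph{Evaluating the moments.} Lemma~\ref{lem:V} gives
\[
\E V^2\le\sum_{r\ge1}(2r-1)u^r=t(1+2t).
\]
From \eqref{eq:geom}, $\E\binom Tr=t^{-r}$ for every $r\ge0$. Moreover,
\[
\binom{T+1}{2}^2=6\binom T4+12\binom T3+7\binom T2+T,
\]
because both sides are quartic polynomials that agree at $T=0,1,2,3,4$. Hence
\[
\E\binom{T+1}{2}^2=\frac{(1+t)(6+6t+t^2)}{t^4}.
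\]
Inserting these values and $u=t/(1+t)$ into \eqref{eq:CS} gives $uW\le w(t)$.

Finally, $\E T=1/t$ and $(1-u)/u=1/t$. So \eqref{eq:mecke} and \eqref{eq:split} yield
\[
\frac1t-\E D\le\frac{\E D}{kt}+\frac{(1-u)W}{k}.
\]
Multiplying by $t$ gives $(1+kt)\,\E D/k\ge1-uW/k$, which implies \eqref{eq:distinct}.
\end{IEEEproof}

A comparison of \eqref{eq:distinct} with \eqref{eq:BM} shows that the dependence between the matches lowers the gain per letter by at most the fraction $w(t)/k$.

\section{LCS Rate Analysis}

\subsection{Problem statement}

Our goal is to bound $\gamma_k$ by expressions that can be evaluated at any given $k$. We follow the maximal score as the letters of $X$ are added.

\begin{defn}
For $m\ge0$, let $M_m$ be the maximum $M$ for the word $x=X^m$. The word $y$ and the marks are the same for all $m$, and they are independent of $X$.
\end{defn}

We have $M_0=0$ and $0\le M_m\le m$. By the definition of the score,
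\begin{equation}\label{eq:LM}
L(X^m,y^n)\le M_m+\sum_{j=1}^n\xi_j.
\end{equation}
Frequent marks make the ties rare, so that $M_m$ grows slowly, but they enlarge the last term in \eqref{eq:LM}. The parameter $u$ balances these two effects.

\subsection{Optimization of the bounds}

\begin{thm}\label{thm:upper}
For every word $y$ of length $n$, every $m\ge0$ and every $u\in(0,1)$,
\begin{equation}\label{eq:fixed}
\E L(X^m,y)\le un+\frac mk\sum_{r=1}^k(1-u)^r.
\end{equation}
Consequently, for every $k\ge2$,
\begin{equation}\label{eq:upper}
\gamma_k\le U_k(u)\triangleq u+\frac{(1-u)\big(1-(1-u)^k\big)}{ku}.
\end{equation}
\end{thm}
\begin{IEEEproof}
Use homogeneous marks, and let $T$ be the number of ties for $x=X^{i-1}$. At most $\min\{T,k\}$ letters of the alphabet appear at these ties. The letter $X_i$ is uniform and independent of the ties. By Lemma~\ref{lem:gain} and \eqref{eq:geom},
\[
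\E[M_i-M_{i-1}]\le\frac{\E\min\{T,k\}}{k}=\frac1k\sum_{r=1}^k(1-u)^r.
\]
Summing over $i\le m$ and using \eqref{eq:LM} gives \eqref{eq:fixed}. To obtain \eqref{eq:upper}, take $m=n$ and average over $y=Y^n$.
\end{IEEEproof}

If the marks are allowed to depend on the letters of $y$, the argument also covers nonuniform sources.

\begin{cor}\label{cor:nonuniform}
Let the letters of two independent words $X$ and $Y$ be i.i.d.\ with laws $p$ and $q$, respectively. Then
\[
\E L(X^m,Y^n)\le\inf_{\theta>0}\Big\{\frac m\theta+n\sum_c\frac{\theta p_cq_c}{1+\theta p_c}\Big\}
\le2\Big(mn\sum_cp_cq_c\Big)^{1/2}.
\]
\end{cor}
\begin{IEEEproof}
Condition on $Y^n=y$. Take $t_j=\theta p_{y_j}$ for $j\le n$, and $t_j=1$ at the blanks. By Lemma~\ref{lem:gain}, the union bound and \eqref{eq:sum},
\[
\E[M_i-M_{i-1}]\le\sum_{j\le n}p_{y_j}\Pp(j\in J)\le\frac1\theta.
\]
Now use \eqref{eq:LM} with $\E\xi_j=t_j/(1+t_j)$, and average over $y$. The second inequality follows by replacing $1+\theta p_c$ with $1$ and minimizing over $\theta$.
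\end{IEEEproof}

For the lower bound, the symmetry between the two words lets us work with a single value of $t$.

\begin{thm}\label{thm:lower}
For every $k\ge2$ and every $t>0$,
\begin{equation}\label{eq:lower}
\gamma_k\ge2\min\Big\{\frac{t}{1+t},\ v_k(t)\Big\}.
\end{equation}
\end{thm}
\begin{IEEEproof}
Let $u=t/(1+t)$. If $u\le\gamma_k/2$, there is nothing to prove. Assume that $\delta\triangleq u-\gamma_k/2>0$. We show that $v_k(t)\le\gamma_k/2$.

Take $y=Y$ and homogeneous marks. Apply Lemma~\ref{lem:gain} and Theorem~\ref{thm:distinct} conditionally on $X^{i-1}$, and sum over $i\le m$. This gives
\begin{equation}\label{eq:Mlow}
\E M_m\ge m\,v_k(t).
\end{equation}
On the other hand, symmetry, \eqref{eq:super} and \eqref{eq:gamma} give
\[
2\ell(m,j)=\ell(m,j)+\ell(j,m)\le\ell(m+j,m+j)\le\gamma_k(m+j).
\]
So the score for $x=X^m$ satisfies $\E S(j)\le\gamma_km/2-\delta j$.

This score is a function of $m+2j$ independent variables, and changing one of them changes it by at most one. McDiarmid's inequality \cite{McD89} states that such a function exceeds its mean by $s\ge0$ or more with probability at most $\exp(-2s^2/(m+2j))$.

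Fix $\varepsilon>0$ and let $\eta=\min\{\varepsilon,\delta/2\}$. Then $\varepsilon m+\delta j\ge\eta(m+2j)$, and hence
\[
\Pp\big(M_m\ge(\gamma_k/2+\varepsilon)m\big)\le\sum_{j\ge0}e^{-2\eta^2(m+2j)}\longrightarrow0,\qquad m\to\infty.
\]
Since $M_m\le m$, we obtain $\limsup_m\E M_m/m\le\gamma_k/2+\varepsilon$. Letting $\varepsilon\downarrow0$ and using \eqref{eq:Mlow} completes the proof.
\end{IEEEproof}

The following corollary puts both bounds in a form without free parameters.

\begin{cor}\label{cor:closed}
For $k\ge25$,
\[
\frac{2}{1+\sqrt k}\big(1-3k^{-3/4}\big)\le\gamma_k<\frac2{\sqrt k}-\frac1k.
\]
The two sides differ by less than $k^{-1}+6k^{-5/4}$. The upper bound holds for all $k\ge2$.
\end{cor}
\begin{IEEEproof}
For the upper bound, take $u=1/\sqrt k$ in \eqref{eq:upper} and use $1-(1-u)^k<1$.

For the lower bound, take $t=1/\sqrt k\le1/5$ in \eqref{eq:lower}. The function $t\,w(t)^2$ is increasing and is less than $9$ at $t=1/5$. Hence $w(t)\le3k^{1/4}$. Also, $t/(1+t)=1/(1+kt)=1/(1+\sqrt k)$.

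The bound on the difference follows from
\[
\frac2{\sqrt k}-\frac1k-\frac{2}{1+\sqrt k}=\frac{\sqrt k-1}{k(1+\sqrt k)}<\frac1k
\]
and $6k^{-3/4}/(1+\sqrt k)<6k^{-5/4}$.
\end{IEEEproof}

\subsection{Comparison with earlier bounds}

Table~\ref{tab:upper} compares \eqref{eq:upper} with the bounds of \cite{Dancik94}. The improvement starts at $k=8$ and grows with $k$ over this range.

The cap of $k$ on the number of distinct letters matters for these alphabets. Without it, the bound at $k=8$ would be $0.582$, which is not an improvement. At $k=7$, \eqref{eq:upper} gives about $0.602$, against $0.600$ in \cite{Dancik94}. For smaller $k$, the earlier bounds are also better.

\begin{table}[h]
\centering
\caption{Upper bounds on $\gamma_k$. The values of $U_k(u)$ are rounded up. Those of \cite{Dancik94} are quoted to three decimals.}
\label{tab:upper}
\begin{tabular}{c|cccccccc}
$k$ & 8 & 9 & 10 & 11 & 12 & 13 & 14 & 15\\ \hline
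\cite{Dancik94} & .575 & .554 & .535 & .518 & .503 & .489 & .476 & .465\\
$U_k(u)$ & .5735 & .5486 & .5268 & .5075 & .4901 & .4746 & .4603 & .4474\\
$u$ & .325 & .31 & .30 & .29 & .275 & .27 & .26 & .25
\end{tabular}
\end{table}

Table~\ref{tab:both} lists both bounds for larger alphabets. The lower bound is useful only for such alphabets, since it needs $w(t)$ to be small compared with $k$. For $k\le10$, it is weaker than the computer-assisted bounds of \cite{Heineman24}. For the byte alphabet, $k=256$, the ratio of our two bounds is less than $1.06$.

\begin{table}[h]
\centering
\caption{Two-sided bounds on $\gamma_k$, rounded outward, and the constant of the solvable model.}
\label{tab:both}
\begin{tabular}{c|cc|c|cc}
$k$ & $t$ & Lower bound \eqref{eq:lower} & $2/(1+\sqrt k)$ & Upper bound \eqref{eq:upper} & $u$\\ \hline
26 & .162 & .2788 & .3279 & .3533 & .193\\
50 & .128 & .2269 & .2478 & .2629 & $1/\sqrt{50}$\\
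100 & .095 & .1735 & .1818 & .1900 & $1/10$\\
256 & .061 & .1149 & .1176 & .1211 & $1/16$
\end{tabular}
\end{table}

\section{Conclusion}

We derived closed-form upper and lower bounds on the Chv\'atal--Sankoff constants that hold at every alphabet size. Both rest on the fact that independent marks make the number of ties geometric for every profile. The upper bound improves the tabulated bounds for $8\le k\le15$, and the method extends to arbitrary letter distributions. For large $k$, the two bounds locate $\gamma_k$ in an explicit interval of length about $1/k$.

The upper bound uses the randomness of only one word, and it treats the letters at the ties as distinct until the alphabet is exhausted. To reach $2/(1+\sqrt k)$, one would need to show that these letters repeat at least as often, on average, as independent letters would. We have not proved this. A proof would also improve the upper bounds for $3\le k\le7$, including the four-letter alphabet.

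\begin{thebibliography}{99}
\bibitem{CS75} V. Chv\'atal and D. Sankoff, ``Longest common subsequences of two random sequences,'' \emph{J. Appl. Probab.}, vol. 12, pp. 306--315, 1975.
\bibitem{Deken79} J. G. Deken, ``Some limit results for longest common subsequences,'' \emph{Discrete Math.}, vol. 26, pp. 17--31, 1979.
\bibitem{Dancik94} V. Dan\v{c}\'ik, ``Expected length of longest common subsequences,'' Ph.D. dissertation, University of Warwick, 1994.
\bibitem{DP95} V. Dan\v{c}\'ik and M. Paterson, ``Upper bounds for the expected length of a longest common subsequence of two binary sequences,'' \emph{Random Struct. Algorithms}, vol. 6, pp. 449--458, 1995.
\bibitem{BGNS99} R. Baeza-Yates, R. Gavald\`a, G. Navarro, and R. Scheihing, ``Bounding the expected length of longest common subsequences and forests,'' \emph{Theory Comput. Syst.}, vol. 32, pp. 435--452, 1999.
\bibitem{Lueker09} G. S. Lueker, ``Improved bounds on the average length of longest common subsequences,'' \emph{J. ACM}, vol. 56, no. 3, 2009.
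\bibitem{Heineman24} G. T. Heineman, C. Miller, D. Reichman, A. Salls, G. S\'ark\"ozy, and D. Soiffer, ``Improved lower bounds on the expected length of longest common subsequences,'' arXiv:2407.10925, 2024.
\bibitem{KLM05} M. Kiwi, M. Loebl, and J. Matou\v{s}ek, ``Expected length of the longest common subsequence for large alphabets,'' \emph{Adv. Math.}, vol. 197, pp. 480--498, 2005.
\bibitem{Sepp97} T. Sepp\"al\"ainen, ``Increasing sequences of independent points on the planar lattice,'' \emph{Ann. Appl. Probab.}, vol. 7, pp. 886--898, 1997.
\bibitem{Boutet99} J. Boutet de Monvel, ``Extensive simulations for longest common subsequences,'' \emph{Eur. Phys. J. B}, vol. 7, pp. 293--308, 1999.
\bibitem{BEGG16} A.-L. Basdevant, N. Enriquez, L. Gerin, and J.-B. Gou\'er\'e, ``Discrete Hammersley's lines with sources and sinks,'' \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, vol. 13, pp. 33--52, 2016.
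\bibitem{Steele86} J. M. Steele, ``An Efron--Stein inequality for nonsymmetric statistics,'' \emph{Ann. Statist.}, vol. 14, pp. 753--758, 1986.
\bibitem{Tiskin22} A. Tiskin, ``The Chv\'atal--Sankoff problem: Understanding random string comparison through stochastic processes,'' arXiv:2212.01582, 2022.
\bibitem{AD95} D. Aldous and P. Diaconis, ``Hammersley's interacting particle process and longest increasing subsequences,'' \emph{Probab. Theory Related Fields}, vol. 103, pp. 199--213, 1995.
\bibitem{Groeneboom02} P. Groeneboom, ``Hydrodynamical methods for analyzing longest increasing subsequences,'' \emph{J. Comput. Appl. Math.}, vol. 142, pp. 83--105, 2002.
\bibitem{BC22} B. Bukh and C. Cox, ``Periodic words, common subsequences and frogs,'' \emph{Ann. Appl. Probab.}, vol. 32, pp. 1295--1332, 2022.
\bibitem{LP17} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
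\bibitem{McD89} C. McDiarmid, ``On the method of bounded differences,'' in \emph{Surveys in Combinatorics}. Cambridge University Press, 1989, pp. 148--188.
\end{thebibliography}

\end{document}
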